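# Consistency of the nonparametric maximum likelihood estimator of species richness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum likelihood estimator of the total number $N$ of species when the abundances follow a Poisson mixture with an unknown mixing distribution. No penalty is used and the Poisson rates are not bounded away from zero. We prove that this estimator is consistent and give a rate of convergence. The assumptions allow arbitrarily heavy tails, and they cover gamma distributions of any shape, lognormal, inverse Gaussian and Pareto distributions, and all finite mixtures. For finite mixtures with a known upper bound on the rates, we derive the asymptotic distribution: the error is of order $N^{3/4}$ and the limit is not Gaussian. In that setting, the conditional maximum likelihood estimator is inconsistent.

## 1 Introduction

How many species live in an area, when only some of them appear in a sample? The question goes back to Fisher, Corbet and Williams (1943); see Bunge and Fitzpatrick (1993) for a review.

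In the standard formulation there are $N$ species. The numbers $A_1,\dots,A_N$ of individuals that they contribute to the sample are independent, with common distribution
$$p_j=p_j(\omega)=\int\pi_j(\lambda)\,d\omega(\lambda),\qquad \pi_j(\lambda)=e^{-\lambda}\lambda^j/j!,$$
where $\omega$ is an unknown distribution on $(0,\infty)$. Let $S_j$ be the number of indices $i$ with $A_i=j$. One observes $S_1,S_2,\dots$ and $D=\sum_{j\ge1}S_j$, but not $S_0=N-D$.

One may maximize either the full likelihood of $(N,\omega)$ or the likelihood conditional on $D$. In regular parametric models, the two resulting estimators of $N$ are asymptotically equivalent and Gaussian (Sanathanan, 1972). The nonparametric maximum likelihood estimator (NPMLE) based on the full likelihood is due to Norris and Pollock (1998). Böhning and Schön (2005) built confidence intervals assuming a Gaussian limit. Wang and Lindsay (2005) reported severe instability, caused by fitted rates close to zero. They observed that the full likelihood acts as a weakly penalized conditional likelihood, and they recommended stronger penalties.

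The available theory is mostly negative. Mao and Lindsay (2007) proved that the odds $p_0/(1-p_0)$ are a discontinuous function of the law of the data, and that confidence intervals for $N$ must be one-sided. For binomial mixtures, Farcomeni and Tardella (2012) showed that the two likelihoods are not equivalent, and that the full one estimates the sharpest lower bound. Durot, Huet, Koladjo and Robin (2014) pointed out that no asymptotic distribution was known in the nonparametric Poisson mixture model, and replaced that model by a convexity constraint. To our knowledge, even the consistency of the NPMLE of $N$ has remained open.

More is known about the fitted probabilities when the zeros are observed. Lambert and Tierney (1984) obtained their asymptotic normality. Han, Martínez León and Qian (2026) proved nearly parametric local Hellinger bounds for every $\omega$. Zhang and Volgushev (2026), extending Azaïs, Gassiat and Mercadier (2009), obtained parametric rates for finite mixtures on a bounded set. Such results cannot settle the question for $N$, since adding species with rates close to zero leaves the law of the data almost unchanged.

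In this paper, we prove that the NPMLE of $N$ is consistent for all the mixing distributions named in the abstract, and many others. For finite mixtures on a bounded set, we find its limit law and show that the conditional estimator is infinite with a probability that does not tend to zero.

The full likelihood penalizes an excess of species by a bounded amount only. So the main task is to show that the gain from such an excess tends to zero. An excess forces the fitted mixing distribution to have a support point very close to the origin. This point is a double zero of the gradient function of the likelihood, and dividing that function by its zeros produces identities that bound the gain.

Several ideas come from earlier work. Division by zeros is classical in Gaussian quadrature, and Polyanskiy and Wu (2020) studied the gradient function by complex analysis. The resolution $1/\log N$ is familiar from support size estimation (Wu and Yang, 2019). Our local bound on the fit is close in spirit to that of Han et al. (2026), but we need a smaller logarithmic loss and prove it separately.

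Section 2 defines the estimators and the assumptions. Section 3 states the results, and Section 4 contains the proofs.

## 2 Model

### 2.1 The statistical problem

Fix $b\in(0,\infty]$. For integers $n\ge D$, the profile log-likelihood is
$$\ell(n)=\log\frac{n!}{(n-D)!}+\sup_{\omega'}\Big\{(n-D)\log p_0(\omega')+\sum_{j\ge1}S_j\log p_j(\omega')\Big\},$$
where $\omega'$ ranges over the distributions on $(0,b]$. By continuity, allowing an atom at zero does not change $\ell$.

**Definition 1.** *The NPMLE $\widehat N$ is any maximizer of $\ell$, with $\widehat N=\infty$ if there is none.*

The estimator of Norris and Pollock corresponds to $b=\infty$, in which case $[0,b]$ stands for $[0,\infty)$. The conditional estimator is
$$\widehat N^c=D\int(1-e^{-\lambda})^{-1}d\widehat Q(\lambda)\in[D,\infty].$$
Here $\widehat Q$ maximizes $\sum_{j\ge1}S_j\log\int\pi_j(\lambda)(1-e^{-\lambda})^{-1}dQ(\lambda)$ over the distributions on $[0,b]$, these last integrands being extended to $0$ by continuity.

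In all limits, $\omega$ is fixed and $N\to\infty$.

### 2.2 The assumptions on the mixing distribution

We use two conditions.

**(A1)** For some $\nu>0$, $\omega((0,x])=O(x^\nu)$ as $x\to0$.

**(A2)** $\omega$ has a density $f$, and $\lambda e^{\beta\lambda}f(\lambda)$ is nondecreasing on $(0,\infty)$ for some $\beta\ge0$.

Lognormal, inverse Gaussian and Pareto distributions satisfy (A1) for every $\nu$, as does any distribution supported away from zero. The gamma distribution with shape $\nu$ and rate $\beta$ satisfies both conditions. So does any mixture of gamma distributions with shapes at least $\nu$ and rates at most $\beta$. Neither condition limits how heavy the upper tail can be.

## 3 Asymptotic behaviour of the estimators

### 3.1 Consistency

**Theorem 1.** *Let $b=\infty$ and assume (A1). Put $\kappa=\nu-1$. One may take instead $\kappa=2\nu-1$ if $\omega$ has a bounded support, and $\kappa=\nu$ if (A2) holds. If $\kappa>0$, then $\widehat N/N\to1$ in probability. More precisely, for every $\varepsilon>0$,*
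$$P\Big(|\widehat N/N-1|\le(\log N)^{-\kappa/2+\varepsilon}\Big)\to1.$$
*If $\omega$ has a finite support, then $P\big(|\widehat N-N|\le N^{3/4}\log^2N\big)\to1$.*

A small penalty removes all assumptions.

**Corollary 1.** *Let $b=\infty$ and let $\widetilde N$ maximize $\ell(n)-n(\log D)^2/D$. Then $\widetilde N/N\to1$ in probability for every distribution $\omega$ on $(0,\infty)$.*

We add three comments.

- The convergence is not uniform in $\omega$, so there is no conflict with Mao and Lindsay (2007).
- The theorem concerns the estimator computed from all the counts, without the abundance cutoff often used in software.
- We do not know whether $\widehat N$ itself is consistent for every $\omega$, and we do not claim that the logarithmic exponents are sharp.

### 3.2 Asymptotic distribution

Suppose that $\omega$ has support $\{\lambda_1,\dots,\lambda_k\}\subset(0,b)$ with $b<\infty$. The limit is described by a Gaussian projection, for which we need some notation.

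- Put $P(\lambda)=\prod_i(1-\lambda/\lambda_i)^2$. Let $\mathcal T$ be the span of the sequences $(\pi_j(\lambda_i))_{j\ge1}$ and $(\pi_j'(\lambda_i))_{j\ge1}$, for $i\le k$.
- For a smooth function $F$, let $F^*$ be the polynomial of degree at most $2k$ that interpolates $F$ at $0$, and $F$ and $F'$ at each $\lambda_i$. Put $q_j(\lambda)=(\pi_j-\pi_j^*)(\lambda)/\{\lambda P(\lambda)\}$, extended by continuity, and $q=(q_j)_{j\ge1}$.
- Let $\mathcal C$ be the cone of sequences $y=y^0+\int q\,d\sigma$, where $y^0\in\mathcal T$ and $\sigma$ is a finite nonnegative measure on $[0,b]$.
- Let $Z_j$, $j\ge1$, be independent $\mathcal N(0,p_j)$ variables. Let $y^\star$ minimize $\sum_{j\ge1}(y_j^2-2y_jZ_j)/p_j$ over $\mathcal C$, and let $\sigma^\star$ be its measure. Both are unique, as shown in Section 4.5. Put
$$X=\sigma^\star(\{0\}),\qquad \gamma(\lambda)=\sum_{j\ge1}\frac{y^\star_j-Z_j}{p_j}\,\pi_j(\lambda).$$

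**Theorem 2.** *In this setting, $N^{-3/4}(\widehat N-N)$ converges in law to*
$$V=X\sqrt{\frac{p_0\,\gamma''(0)}{1-p_0}}\qquad(V=0\text{ if }X=0),$$
*and $0<P(V>0)<1$. Moreover, $\liminf P(\widehat N^c=\infty)\ge P(V>0)>0$.*

Thus, even when all species have the same rate, $\widehat N-N$ is not of order $\sqrt N$. Its limit is nonnegative and has an atom at zero. Sanathanan's equivalence also fails, since one estimator is consistent and the other is not. Theorem 2 is proved for $b<\infty$ only, and it does not concern estimators that select the number of support points by a criterion such as BIC.

## 4 Proofs

We write $L=\log N$, $M=N\omega$, $\mu_j=Np_j$ and $\xi_j=S_j-\mu_j$. The number $N$ is large, and we may assume $D\ge1$.

### 4.1 The profile likelihood

For a finite measure $M'$ on $[0,b]$, put $\mu_j'=\int\pi_j\,dM'$. For integers $s\ge0$, let
$$\Gamma(s)=\max_{M'}\Big\{s\log\frac{\mu_0'}{s}+s-\mu_0'+\sum_{j\ge1}\big(S_j\log\mu_j'-\mu_j'\big)\Big\}.\tag{1}$$
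A maximizer $\widehat M$ is $s+D$ times the ordinary NPMLE for the sample completed with $s$ zeros, so it exists (Simar, 1976; Lindsay, 1983). Let $x$ be its smallest support point, and put
$$\widehat\mu_j=\int\pi_j\,d\widehat M,\qquad \Delta_j=\widehat\mu_j-\mu_j,\qquad u=s-\mu_0,$$
$$r_0=1-s/\widehat\mu_0,\qquad r_j=1-S_j/\widehat\mu_j\quad(j\ge1),\qquad G(z)=\sum_{j\ge0}r_j\pi_j(z).$$
All these quantities depend on $s$. The sequence $r$ is bounded, so $G$ is entire. Note that $\Delta_0=u+r_0\widehat\mu_0$.

**Lemma 1.** *(a) $G\ge0$ on $[0,b]$, $G=0$ on the support of $\widehat M$, and $\sum_{j\ge1}\widehat\mu_j\le D$.*

*(b) For $s\ge1$, $\bar r(s)=-\log(1-r_0)$ is nonincreasing, and*
$$\bar r(s+1)-\vartheta(s)\le\ell(s+D+1)-\ell(s+D)\le\bar r(s)-\vartheta(s),\qquad \vartheta(s)=\int_0^1\frac{Dt\,dt}{(s+t)(s+D+t)}.$$

*(c) If $\widehat N-D<s\le N$, then $(s+D-\widehat N)\,r_0=O(L)$.*

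**Proof.** The derivative of the criterion in (1) in the direction of a unit mass at $\lambda$ is $-G(\lambda)$. This gives the claims on $G$. In particular $\widehat\mu_0\ge s$, and (a) follows because $\widehat M$ has mass $s+D$.

Let $h(n)=\log n!-n\log n+n$. Then $\ell(s+D)=\Gamma(s)+h(s+D)-h(s)$, and $h(n+1)-h(n)=\int_0^1t(n+t)^{-1}dt$. The criterion in (1) is jointly concave in $(s,M')$, so its tangent at $(s,\widehat M)$ gives
$$\Gamma(s')\le\Gamma(s)+(s'-s)\bar r(s).$$
This proves (b). With $s'=\widehat N-D$, it also gives $(s-s')r_0\le\Gamma(s)-\Gamma(s')\le h(2N)$, which is (c). $\square$

### 4.2 Proof of Theorem 1

Fix $\eta\in(0,1/9)$ and put
$$\tau=L^{-3\eta},\qquad J=L^{1+7\eta},\qquad R=L^{1+8\eta},\qquad \Lambda=L^{1+9\eta}.$$
Constants implied by $\lesssim$, $O$ and $o$ do not depend on $s$ or $j$. Let $n_j=1+\xi_j^2/(\mu_j+1)$. By Bernstein's inequality, $P(n_j>t)\le Ce^{-c\sqrt t}$. Hence the event
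$$n_j\le L^\eta(1+j/R)^{1/2}\quad\text{for all }j\ge0\tag{2}$$
has probability tending to one. We work on this event, on which $D\gtrsim N$, $S_2\gtrsim N$ and $|\xi_0|\le\sqrt NL$.

We localize with the weight $\varphi(\lambda)=(1+\lambda/R)^{-2}$. Put $d_j=\int\pi_j\varphi\,d(\widehat M-M)$. Since $\lambda\pi_j=(j+1)\pi_{j+1}$,
$$\Delta_j=d_j+\alpha_jd_{j+1}+\alpha_j'd_{j+2},\qquad \alpha_j=\frac{2(j+1)}R,\quad\alpha_j'=\frac{(j+1)(j+2)}{R^2}.\tag{3}$$
Define $\varphi_j=(1+\alpha_j+\alpha_j')^{-1}$, $v_j=\mu_j+\widehat\mu_j+1$, $t_j=\varphi_jv_j$, and
$$E=\sum_{j\ge1}\Big\{t_j\min(r_j^2,|r_j|)+d_j^2/t_j\Big\}.$$
The following lemma, proved in Section 4.4, compares localization in $\lambda$ with localization in $j$. It also shows that $E$ is finite.

**Lemma 2.** *(a) For $j\ge1$, $d_j/\varphi_j=(1+o(1))\widehat\mu_j-(1+o(1))\mu_j+O(N^{-10}j^{-8})$. In particular $|d_j|\le2t_j$.*

*(b) $\sum_{j\ge1}(d_j-\varphi_j\Delta_j)^2/t_j=o(1+E)$.*

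Fix an integer $k_0>\nu$. We use a scale $\rho\le1/L$ and a mass $m\to0$, chosen in one of three ways.

1. For any $\omega$: $\rho=1/L$ and $m=\int(1+L\lambda)^{-k_0}d\omega$. Under (A1), $m\lesssim L^{-\nu}$.
2. For a bounded support, under (A1): $\rho=n^{-2}$ and $m=\rho^\nu$, where $n\sim L^{1-\eta}$ is an odd integer.
3. For a finite support: $\rho=1/L$ and $m=L^2/\sqrt N$.

In each case $\omega((0,2\rho])\lesssim m$ and $Nm\ge\sqrt NL^2$. The theorem rests on three assertions, valid for all $s\ge\mu_0/2$.

(i) $E+Nr_0^2+\int G\varphi\,dM+r_0u_+\lesssim\Lambda+r_0u_-$.

(ii) If $r_0u_-\lesssim L^2$, then $d_0=u+O(\sqrt NL)$ and $u_-\lesssim Nm$. If $u\ge Nm$, then $x\lesssim\rho Nm/u$.

(iii) There is a constant $A$ such that $r_0u^2\lesssim N\epsilon_N$ whenever $u\ge ANm$. Here $\epsilon_N=m\Lambda$, and $\epsilon_N=m\Lambda/L$ is allowed in case 1 under (A2).

Let us first deduce the theorem. When $\kappa>0$ and $\eta$ is small, $\epsilon_N\to0$. For $u\ge0$ we have $\vartheta(s)\gtrsim N/(N+u)^2$. If $u\ge KN\sqrt{\epsilon_N}$, then (iii) gives $r_0(N+u)^2\lesssim N/K^2$. For a large constant $K$, Lemma 1(b) shows that $\ell$ is strictly decreasing in this range. So $\widehat N$ is finite and $\widehat N-D-\mu_0\lesssim N\sqrt{\epsilon_N}$.

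Suppose next that $\widehat N-D<\mu_0-2KNm$, and take $s=\lceil\mu_0-KNm\rceil$. Lemma 1(c) gives $r_0u_-\lesssim L$, with a constant that does not depend on $K$. This contradicts (ii) when $K$ is large.

Since $\widehat N-N=(\widehat N-D-\mu_0)-\xi_0$, we obtain
$$-CNm\le\widehat N-N\le CN\sqrt{\epsilon_N}.$$
The three choices of $m$ give the stated bounds, as $\eta$ is arbitrarily small. $\square$

**Proof of (i).** By Lemma 1(a),
$$r_0d_0+\sum_{j\ge1}r_jd_j+\int G\varphi\,dM=0.\tag{4}$$
Fix $j\ge1$ and drop the index. Put $\delta=d/\varphi$ and $\varepsilon=\delta-\Delta$, so that $\delta=\widehat\mu r+\xi+\varepsilon$. We claim that
$$r\delta\ge c\big\{v\min(r^2,|r|)+\delta^2/v\big\}-Cn(1+|r|)-C\varepsilon^2/v.\tag{5}$$
We always have $\mu\le2S+8n$, as is seen by considering $S<\mu/2$. There are three cases.

- If $|r|\le1$, then $S\le2\widehat\mu$ and $v\le5\widehat\mu+9n$. Hence $r\delta=\widehat\mu r^2+r(\xi+\varepsilon)\ge vr^2/10-7n-5\varepsilon^2/v$. Also $\delta^2/v\le3(vr^2+n+\varepsilon^2/v)$.
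- If $r<-1$ and $S\le3\mu/2$, then $\widehat\mu<3\mu/4$. Lemma 2(a) gives $-\delta\ge v/10-2$.
- If $r<-1$ and $S>3\mu/2$, then $v\le3S\le54n$. So $v|r|$ and $|r\delta|$ are both $O(n|r|)$.

In the last two cases $\delta^2/v\le4v|r|$. This proves (5).

The inequality $G\ge0$ implies $\sum_{j\ge1}(S_j/\widehat\mu_j)\pi_j(\lambda)\le1$. Integrate it against $(1+\lambda/R)^{-3/2}d\lambda$ and apply Jensen's inequality to each probability density $\pi_j(\lambda)$. This gives $\sum_{j\ge1}(1+j/R)^{-3/2}S_j/\widehat\mu_j\lesssim R$. With (2), it follows that $\sum_{j\ge1}\varphi_jn_j(1+|r_j|)\lesssim\Lambda$.

Multiply (5) by $\varphi_j$, sum over $j$ and use Lemma 2(b). We obtain $\sum_{j\ge1}r_jd_j\ge cE-C\Lambda$. Finally $|d_1|+|d_2|\lesssim\sqrt{NE}$ and $\widehat\mu_0\ge s\gtrsim N$, so (3) yields
$$r_0d_0\ge r_0u+r_0^2\widehat\mu_0-Cr_0\sqrt{NE}/R\ge r_0u+cNr_0^2-o(E).$$
Substituting both bounds in (4) proves (i). $\square$

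**Proof of (ii).** By (i), $E$, $Nr_0^2$ and $r_0u_+$ are $O(L^2)$. Hence $r_0\widehat\mu_0\lesssim r_0(N+u_+)\lesssim\sqrt NL$, and (3) gives $d_0=u+O(\sqrt NL)$.

The *coefficients* of an entire function $F$ are the numbers $f_j$ such that $F=\sum_jf_j\pi_j$. We construct $H\ge0$ on $[0,\infty)$ with
$$H(0)=1,\qquad\int H\,d\omega\lesssim m,\qquad\int\lambda H\,d\omega\lesssim\rho m,$$
such that the coefficients of $H$, and those of $\lambda H$, satisfy $\sum_{j\ge1}|f_jd_j|\lesssim N\rho m$. Then
$$0\le\int H\varphi\,d\widehat M=d_0+\int H\varphi\,dM+O(N\rho m),\qquad x\int H\varphi\,d\widehat M\le\int\lambda H\varphi\,d\widehat M\lesssim N\rho m,$$
which implies the two remaining claims.

*Case 1.* Take $H=(\sin w/w)^{2k_0+2}$ with $w=\sqrt{L\lambda}/(2k_0+2)$, so that $H\lesssim(1+L\lambda)^{-k_0-1}$. For complex $z$, put $y=|\operatorname{Im}\sqrt z|$. Both $H(z)$ and $zH(z)$ have modulus at most $e^{\sqrt Ly}$. Since $\operatorname{Re}z=|z|-2y^2$, their products with $e^z$ are bounded by $N^{1/8}e^{|z|}$. Cauchy's inequality on $|z|=j$ gives $|f_j|\lesssim N^{1/8}\sqrt j$. Moreover,
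$$\sum_{1\le j\le N^2}\sqrt j\,|d_j|\le\Big(E\sum_{1\le j\le N^2}jt_j\Big)^{1/2}\lesssim\sqrt NL^2,$$
and the terms $j>N^2$ contribute $o(1)$ by Lemma 2(a). This suffices because $\rho m\gtrsim L^{-k_0-1}$.

*Case 2.* Let $\omega$ be supported in $[0,b']$. Take $H=e^{-\lambda}\{\sin n\theta/(n\sin\theta)\}^{2k_0+2}$, where $\lambda=b'\sin^2\theta$. Then $e^\lambda H$ is the square of a polynomial in $\lambda$ of degree $O(n)$, and it is $O((1+\lambda/\rho)^{-k_0-1})$ on $[0,b']$. So the coefficients vanish beyond index $O(n)$ and are at most $(Cn)^{Cn}=N^{o(1)}$. We conclude with $|d_j|\lesssim\sqrt NL$.

*Case 3.* Take $H=e^{-\lambda}P(\lambda)$, with $P$ as in Section 3.2. It vanishes on the support of $\omega$ and has finitely many nonzero coefficients. Use again $|d_j|\lesssim\sqrt NL=N\rho m$. $\square$

**Proof of (iii).** By (i) and (ii), we have $E+\int G\varphi\,dM\lesssim\Lambda$ and $d_0\sim u$, and $x\le\rho$ if $A$ is large. We may assume $r_0\ge u^{-2}$. Then $x>0$, and every support point is a zero of $G$ of even order.

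If $F$ has bounded coefficients and vanishes on the support of $\widehat M$, then
$$F(0)d_0+\int F\varphi\,dM=-\sum_{j\ge1}f_jd_j.\tag{6}$$
We apply this identity to quotients of $G$.

*Step 1: a seminorm that is stable under division.* The sequences $j!\mu_j$ and $j!\widehat\mu_j$ are log-convex. Also $\widehat\mu_1\le N$, and $G(1)\ge0$ gives $\widehat\mu_2\ge S_2\pi_2(1)\gtrsim N$. Therefore
$$t_j\le C(j+1)t_{j+1},\qquad j\ge1.\tag{7}$$

Under (A2) we even have $t_j\lesssim t_{j+1}$. Indeed, let $g(\lambda)=\lambda e^{\beta\lambda}f(\lambda)$. Since $g$ is nondecreasing, Chebyshev's association inequality for a gamma law gives $p_{j+1}\ge jp_j/\{(j+1)(1+\beta)\}$. For a small $c>0$ and $j\le cL$, it follows that $\mu_j\ge\sqrt N$. Then $E\lesssim\Lambda$ and Lemma 2(a) give $\widehat\mu_j\lesssim\mu_j$.

For $j>cL$, note that $\int(\lambda\wedge1)\,d\widehat M\le2N$. If $c'$ is small, the rates $\lambda\le c'j$ thus contribute at most $2N(ec')^j\le1$ to $\widehat\mu_j$. The other rates contribute at most $2\widehat\mu_{j+1}/c'$. This proves $t_j\lesssim t_{j+1}$.

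Let $w_j=|d_j|$ in general, and $w_j=|d_j|+|d_{j-1}|I(j\ge2)$ under (A2). In both cases $w_j\lesssim t_j$ and $\sum_{j\ge1}w_j^2/t_j\lesssim\Lambda$. Define $(Bf)_j=f_{j+1}/(j+1)$.

By (7), the number $w=w_j\,j!/\{C^i(j+i)!\}$ satisfies $w\lesssim t_{j+i}$ and $w^2/t_{j+i}\le w_j^2/t_j$. For $0\le w\lesssim t$ we have $w|r|\lesssim t\min(r^2,|r|)+w^2/t$. Summing over $j$ gives $\sum_{j\ge1}w_j|(B^ir)_j|\lesssim C^i\Lambda$. So for some constant $c_0\in(0,1/2]$, the seminorm
$$\|F\|=\sup_{i\ge0}\,(2c_0)^i\sum_{j\ge1}w_j|(B^if)_j|$$
satisfies $\|G\|\lesssim\Lambda$.

The right side of (6) is at most $\|F\|$ in modulus. Under (A2), so is the corresponding sum for $F'$, whose coefficients are $f_{j+1}-f_j$. If $F(z_1)=0$ with $0<|z_1|\le c_0$, then $F/(1-z/z_1)$ has the bounded coefficients $-\sum_{i\ge1}z_1^iB^if$. Hence
$$\|F/(1-z/z_1)\|\le(|z_1|/c_0)\,\|F\|\le\|F\|.\tag{8}$$

*Step 2: the size of $G$ near zero.* Let $z_i$ be the zeros of $G$ in $|z|\le c_0$, counted with multiplicity, and let $U=G/\prod_i(1-z/z_i)$. The inequality $G(1)\ge0$ implies $|G|\le2e^2$ on the unit disc. On $|z|=2c_0$, each factor of the product has modulus at least 1, and the two factors for $x$ have modulus at least $c_0/x$. So $|U|\lesssim x^2$ on $|z|\le2c_0$.

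The function $\log|U/r_0|$ is harmonic in $|z|<c_0$ and vanishes at $0$. It is at most $\log(Cx^2u^2)\lesssim L$. Harnack's inequality gives
$$|U(z)|\lesssim r_0\qquad\text{for }|z|\le2/L.\tag{9}$$
For $0<\varrho\le1/L$, put $G_\varrho=G/\prod_{\operatorname{Re}z_i\le\varrho}(1-z/z_i)$. For $\lambda>0$, we have $|1-\lambda/z|\le1$ exactly when $\lambda\le2\operatorname{Re}z$. So on $[0,2\varrho]$, $G_\varrho$ is $U$ times factors of modulus at most 1.

*Step 3: the general bound.* Among the $z_i$ with $\operatorname{Re}z_i\le\rho$, select all those with positive imaginary part, all the negative ones, and half the multiplicity of each positive one. Let $\Pi$ be the product of the factors $1-z/z_i$ over this selection, and let $F=G/\Pi$.

Then $F(0)=r_0$, and $F$ vanishes on the support of $\widehat M$. Since $x$ is selected, (8) gives $\|F\|\lesssim x\Lambda$. On $[0,2\rho]$, we have $|F|^2\le G|G_\rho|\lesssim r_0G$ by (9). On $(2\rho,\infty)$, each factor of $\Pi$ has modulus at least 1, so $|F|\le(x/\rho)G$. By (6) and the Cauchy–Schwarz inequality,
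$$r_0u\lesssim\big\{r_0N\omega((0,2\rho])\Lambda\big\}^{1/2}+x\Lambda/\rho.$$
Since $x\lesssim\rho Nm/u$, this gives $r_0u^2\lesssim Nm\Lambda$.

*Step 4: the improvement under (A2).* Put
$$\widetilde G=G_{x/2},\qquad F=\frac{\widetilde G}{z-x},\qquad W=\frac{\widetilde G}{(z-x)^2},\qquad \mathcal I=\int\lambda W\varphi\,dM.$$
On $[0,\infty)$, the functions $\widetilde G$ and $W$ are nonnegative and bounded, and $\widetilde G$ has a double zero at each support point. By (8), all three functions have seminorm $O(\Lambda)$. By Step 2, $W\lesssim r_0/x^2$ on $[0,x]$. Applying (6) to $\widetilde G$ and to $F$ gives
$$\int\widetilde G\varphi\,dM\lesssim\Lambda,\qquad r_0d_0\le x(\mathcal I+C\Lambda).\tag{10}$$

The function
$$T=z(z-x)W'=\widetilde G'-2F+x(F'-W)$$
vanishes at $0$ and on the support of $\widehat M$. So (6) and Step 1 give $\int T\varphi\,dM=O(\Lambda)$.

Put $\psi=e^{-\beta\lambda}\varphi$. Then $\lambda\varphi f=g\psi$ and $0\le-\psi'\le(\beta+1)\psi$. We integrate $\int T\varphi\,dM=N\int W'(\lambda-x)g\psi\,d\lambda$ by parts. Since $f$ is integrable, $g(0+)=0$ and the boundary term at infinity vanishes along a sequence. We obtain
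$$\mathcal I=-\int T\varphi\,dM+N\int W\,(x-\lambda)\psi\,dg+N\int W\,(\lambda-x)g\,(-\psi')\,d\lambda.$$
Because $dg\ge0$, the second term is at most
$$C\frac{Nr_0}{x^2}\int_0^x(x-\lambda)\,dg=C\frac{Nr_0}{x^2}\int_0^xg\,d\lambda\lesssim\frac{Nr_0\,\omega((0,x])}x.$$
Because $\lambda(\lambda-x)W\le\widetilde G+x\lambda W$, the third term is $O(\Lambda+x\mathcal I)$.

As $x\le1/L$, we conclude that $\mathcal I\lesssim\Lambda+Nr_0m/x$. Then (10) gives $r_0u\lesssim x\Lambda+Nr_0m$. For large $A$ the last term is absorbed by the left side, and $r_0u^2\lesssim Nm\Lambda/L$. $\square$

### 4.3 Proof of Corollary 1

Use case 1 with $k_0=1$. Assertions (i) to (iii) need no assumption on $\omega$ in that case, and $m\to0$. For fixed $\varepsilon>0$ and $u\ge\varepsilon N$, (iii) gives $\bar r(s)=o(L^2/N)$. So the penalized criterion is decreasing in this range. Lemma 1(c) holds for $\widetilde N$ with $O(L^2)$ in place of $O(L)$, which is enough to apply (ii). The lower bound follows as in Section 4.2. $\square$

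### 4.4 Proof of Lemma 2

By Lemma 1(a), $\int(\lambda\wedge1)\,d(M+\widehat M)\le4N$. Let $I_j=\{\lambda:|\lambda-j|\le\tau(j\vee J)/4\}$. We have $\pi_j(\lambda)\le\exp\{-(\lambda-j)^2/(2(\lambda\vee j))\}$, and $\pi_j(\lambda)\le\lambda/j!$ for $\lambda\le1$. Since $\tau^2J=L^{1+\eta}$,
$$\int_{I_j^c}(1+\lambda)\pi_j\,d(M+\widehat M)\le(Nj)^{-10},\qquad j\ge1.\tag{11}$$
On $I_j$ we have $\varphi=(1+o(1))\varphi_j$, which proves (a). From (11) and $(j+1)\pi_{j+1}=\lambda\pi_j$, we also get
$$(j+1)t_{j+1}\le3Jt_j\quad(1\le j\le J+1),\qquad|\log(t_{j+1}/t_j)|\le\tau\quad(j\ge J/2).\tag{12}$$

By (3),
$$d_j-\varphi_j\Delta_j=\varphi_j\alpha_j(d_j-d_{j+1})+\varphi_j\alpha_j'(d_j-d_{j+2}).$$
By (12), the indices $j<J$ contribute $O(J^2/R^2)E$ to the sum in (b). By (a), the indices $j>N^2$ contribute $o(1)$. It remains to prove that
$$\sum_{J\le j\le N^2+1}(d_{j+1}-d_j)^2/t_j=o(1+E).\tag{13}$$

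Let $d_j'=\int_{\lambda\ge J/4}\pi_j\varphi\,d(\widehat M-M)$ for $j\ge0$, and $d'_j=0$ for $j<0$. By (11), $d_j'=d_j+O(N^{-10})$ for $j\ge J/2$. Moreover,
$$\Big|\sum_jd_j'e^{ij\theta}\Big|\le4Ne^{-J(1-\cos\theta)/4}.$$
Put $a=L^{-2\eta}$ and
$$\zeta(\theta)=e^{-(1-\cos\theta)/a^2},\qquad\chi=1-(1-\zeta)^{\lceil L^2\rceil},\qquad(e^{-i\theta}-1)\chi(\theta)=\sum_lc_le^{il\theta}.$$
For real $\theta$, either $1-\cos\theta\le a^2$ and $0\le1-\chi\le0.64^{L^2}$, or $J(1-\cos\theta)\ge L^{1+3\eta}$. Fourier inversion therefore gives
$$d_{j+1}'-d_j'=\sum_lc_ld_{j-l}'+O(N^{-10}).$$

To bound $c_l$, move the contour to $\theta=y\pm i\tau$ with $|y|\le\pi$. There $|\zeta|\le(1+o(1))e^{-y^2/(5a^2)}$ and $|\arg\zeta|\le2\tau|y|/a^2$. If $|y|\le a\log L$, then $\arg\zeta=o(1)$, so $|1-\zeta|\le1$ and $|\chi|\le2$. Otherwise $|\chi|\lesssim L^2|\zeta|\lesssim L^{-10}$. Hence
$$|c_l|\lesssim(a\log L)^2e^{-\tau|l|},\qquad\sum_l|c_l|e^{\tau|l|/2}\lesssim L^{-\eta}\log^2L=o(1).$$

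Let $J\le j\le N^2+1$. The terms with $j-l<J/2$ total $O(N^{-10})$, and $t_j^{-1/2}\lesssim N^2$. By (12),
$$\frac{|d_{j+1}-d_j|}{\sqrt{t_j}}\le\sum_{l\le j-J/2}|c_l|e^{\tau|l|/2}\frac{|d_{j-l}|}{\sqrt{t_{j-l}}}+O(N^{-8}).$$
Young's convolution inequality gives (13). $\square$

### 4.5 Proof of Theorem 2

**The limiting problem.** For $y=y^0+\int q\,d\sigma\in\mathcal C$, put $|y|=\sum_{j\le2k+1}|y_j|$. If $F=\sum_{j\ge1}f_j\pi_j$, then
$$\sum_{j\ge1}f_jy_j=\sum_{j\ge1}f_jy_j^0+\int\frac{F-F^*}{\lambda P}\,d\sigma.$$
Taking $F=e^{-\lambda}\lambda^{i+1}P$ with $i\ge0$ shows that $y$ determines $\sigma$, and that the mass of $\sigma$ is $O(|y|)$. Taking $F=e^{-\lambda}\lambda^i$ with $1\le i\le2k$ then gives $y^0=O(|y|)$. Since $q_j$ is a divided difference of $\pi_j$, we have $|q_j|\le C^j/j!$. Hence
$$|y_j|\le|y|\,C^j/j!,\qquad p_j\ge C^{-j}/j!.\tag{14}$$

Let $\mathbb B$ be the space of sequences with norm $\sum_{j\ge1}C_0^j|z_j|$, where $C_0$ is a large constant. It contains $Z$ almost surely. For $Z\in\mathbb B$, the criterion defining $y^\star$ is coercive and strictly convex. It is also continuous in $(y^0,\sigma)$, with the weak topology on $\sigma$. So $y^\star$ exists, is unique, and is characterized by
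$$\gamma(\lambda_i)=\gamma'(\lambda_i)=0\quad(i\le k),\qquad\gamma\ge0\text{ on }[0,b],\qquad\int\frac{\gamma}{\lambda P}\,d\sigma^\star=0.\tag{15}$$
By compactness and uniqueness, $\sigma^\star$ and $\gamma$ depend continuously on $Z$, the latter uniformly on $|z|\le b+1$. If $X>0$, then (15) gives $\gamma'(0)=0$ and $\gamma''(0)\ge0$, so $V$ is well defined.

We have $E|\xi_j|\le\sqrt{Np_j}$. So $(\xi_j/\sqrt N)_{j\ge1}$ converges in law in $\mathbb B$ to $Z$ minus a random multiple of $(p_j)_{j\ge1}$, which is the usual multinomial correction. This correction lies in $\mathcal T$ and changes neither $\sigma^\star$ nor $\gamma$. We therefore absorb it in $Z$. By Skorokhod's theorem we may assume almost sure convergence, and we argue pathwise.

**Convergence of the fit.** The sequence $y^N=(\Delta_j/\sqrt N)_{j\ge1}$ belongs to $\mathcal C$, with measure $\sigma_N=\lambda P\widehat M/\sqrt N$. The inequality $G(b)\ge0$ gives $\widehat\mu_1,\widehat\mu_2\gtrsim N$. By log-convexity, $\widehat\mu_j\ge NC^{-j}/j!$ for $j\ge1$. Lemma 1(a) and (14) yield
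$$\sum_{j\ge1}\frac{\Delta_j^2}{\widehat\mu_j}+r_0\Delta_0+\int G\,dM=\sum_{j\ge1}\frac{\xi_j\Delta_j}{\widehat\mu_j}\lesssim|y^N|.\tag{16}$$
The first sum is at least $c|y^N|^2$. Since $P$ vanishes on the support of $M$,
$$0\le\int e^{-\lambda}P\,d\widehat M=\Delta_0+O(\sqrt N|y^N|).\tag{17}$$
So $|y^N|=O(1)$ if $u\ge0$ or if $r_0=o(N^{-1/2})$. In particular,
$$s\le N\ \text{ and }\ r_0=o(N^{-1/2})\quad\Longrightarrow\quad u\ge-O(\sqrt N).\tag{18}$$

Now take any sequence of values of $s$ with $u\ge N^{2/3}$. By (16), $r_0\Delta_0$ and $\int G\,dM$ are bounded. Thus $r_0=o(N^{-1/2})$ and $\Delta_0\sim u$.

Along a subsequence, $y^N$ and $\sigma_N$ converge to some $y\in\mathcal C$ and its measure. By dominated convergence, $\gamma_N=\sqrt NG$ converges to $\sum_{j\ge1}(y_j-Z_j)\pi_j/p_j$, uniformly on $|z|\le b+1$. This limit is nonnegative on $[0,b]$. It vanishes at each $\lambda_i$ because $\int G\,dM$ is bounded. Finally, $\sum_{j\ge1}r_j\Delta_j\le0$ gives $\sum_{j\ge1}(y_j-Z_j)y_j/p_j\le0$. So (15) holds and $y=y^\star$. Hence $\sigma_N\to\sigma^\star$ and $\gamma_N\to\gamma$.

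We claim that
$$r_0u^2=\sqrt N\Big\{\frac{1-p_0}{2p_0}V^2+o(1)\Big\}\qquad\text{uniformly for }u\ge N^{2/3}.\tag{19}$$
If $x=0$, then $r_0=0$. If $x>0$, then (17) reads
$$u\sim\sqrt N\int\lambda^{-1}e^{-\lambda}\,d\sigma_N.$$
This forces $x\to0$ and $\limsup xu/\sqrt N\le X$. Since $x$ is a double zero of $\gamma_N$, Taylor's formula gives
$$\sqrt Nr_0=\gamma_N(0)=x^2\{\gamma''(0)/2+o(1)\}.$$
This proves (19) when $V=0$.

When $V>0$, $\gamma$ has a zero of order exactly two at the origin. By Hurwitz's theorem, $\gamma_N$ has exactly two zeros in a small disc around the origin. The measure $\sigma_N$ charges the positive axis in this disc, so these two zeros are a double zero at $x>0$. There is no other support point in the disc, hence $xu/\sqrt N\to X$. This proves (19).

**The two estimators.** We have $\vartheta(s)\sim(1-p_0)/(2p_0N)$ when $u=o(N)$, and $\vartheta(s)\gtrsim N/(N+u)^2$ for $u\ge0$. Fix $\varepsilon>0$. By Lemma 1(b) and (19), $\ell$ is strictly decreasing for $u\ge(V+\varepsilon)N^{3/4}$. If $V>\varepsilon$, the monotonicity of $\bar r$ also shows that $\ell$ is strictly increasing for $-2N^{2/3}\le u\le(V-\varepsilon)N^{3/4}$.

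If $\widehat N-D<\mu_0-2N^{2/3}$, then Lemma 1(c) at $s=\lceil\mu_0-N^{2/3}\rceil$ gives $r_0=o(N^{-1/2})$, which contradicts (18). Since $\xi_0=O(\sqrt N)$, we conclude that $N^{-3/4}(\widehat N-N)\to V$.

If $\widehat N^c<\infty$, then $D(1-e^{-\lambda})^{-1}\widehat Q$ is a finite measure that maximizes the sum over $j\ge1$ in (1). Adding mass at zero shows that $\Gamma(s)$ is constant for large $s$, so that $r_0=0$ for large $s$. When $V>0$, this is excluded by (19) for all large $N$. Hence $\liminf P(\widehat N^c=\infty)\ge P(V>0)$.

**Nondegeneracy.** The law of $Z$ charges every ball of $\mathbb B$. It thus suffices to find an open set on which $V>0$ and another on which $V=0$.

Let $f_j$ be the coefficients of $e^{-\lambda}\lambda^2P$, and take $Z_j=q_j(0)-p_jf_j$. By (15), $\sigma^\star$ is the unit mass at $0$ and $\gamma=e^{-\lambda}\lambda^2P$. For nearby $Z$, the function $\gamma$ has exactly two zeros near the origin, one of which is $0$, and $\sigma^\star$ has mass near the origin. Mass at a positive point would require a further double zero. So $X>0$ and $\gamma''(0)>0$, that is, $V>0$.

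Finally, let $f_j$ be the coefficients of $e^{-\lambda}\lambda P$, and take $Z_j=-p_jf_j$. Then $y^\star=0$ and $\gamma'(0)>0$. The last inequality persists for nearby $Z$, and it implies $X=0$. $\square$
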